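# Exact asymptotics of the heat current on harmonic Fibonacci chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady heat current $J$ is studied for a harmonic chain of $N$ masses in Fibonacci order, with fixed ends coupled to Langevin baths. Numerical work suggested the law $J\sim(\ln N)^{-1}$. It is proved that the asymptotic law is instead $J\sim C(\ln\ln N/\ln N)^{3/2}$, and the constant $C$ is found for all unequal masses and every friction constant. The limiting distribution of the current over frequency is also obtained. The exponent and the iterated logarithm are traced to the growth of the boundary impedance of the chain, which the total bandwidth does not detect.

PACS numbers: 44.10.+i, 61.44.Br, 05.60.-k

---

The Fourier law predicts a heat current $J\sim1/N$ through a chain of $N$ particles. Harmonic chains depart from it in a way that depends on the arrangement of their masses. For equal masses, Rieder, Lebowitz and Lieb [1] found that $J$ has a nonzero limit. For random masses, the laws $N^{-3/2}$ and $N^{-1/2}$ go back to Casher and Lebowitz [2] and to Rubin and Greer [3]. Dhar [4] explained how the exponent depends on the baths, and Ajanki and Huveneers [5] proved the law $N^{-3/2}$. Logarithmic laws have been derived from a localization-length argument for specially correlated disorder [6].

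The Fibonacci chain is neither periodic nor random. Its Cantor spectrum is governed by a trace map [7, 8], and its phonons were analysed by Luck and Petritis [9]. At weak modulation, its gap widths and bandwidth have been calculated perturbatively [10]. For the corresponding electronic model, the gaps are known to open linearly in the coupling [11] and to stay open at every coupling [12]. Heat transport was studied by Maciá [13] and by Torikai and Odagaki [14]. The latter inferred $J\sim(\ln N)^{-1}$ from numerical integration and attributed this to the decay of the total bandwidth. We know of no proof of a scaling law for this current.

In this paper we determine the asymptotic current for the model of [14], including its prefactor. We first describe the spectral gaps through a conformal map onto a comb. We then calculate the moments of the boundary impedance, and finally deduce the current from these moments.

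The masses $m_1,\dots,m_N$ form the word $L_n=L_{n-1}L_{n-2}$, where $L_0=m_\beta$ and $L_1=m_\alpha$. Thus $N=F_n$, with $F_0=F_1=1$. Put
$$\tau=\frac{1+\sqrt5}{2},\qquad \bar m=\frac{m_\alpha}{\tau}+\frac{m_\beta}{\tau^2},\qquad \Delta m=|m_\alpha-m_\beta|.$$
The spring constants are unity and the ends are fixed. Particles $1$ and $N$ are coupled, with friction $\gamma$, to white-noise baths whose temperatures differ by $\Delta T>0$. The current is $J=J_{\rm c}(\infty)$, where [2, 4, 14]
$$J_{\rm c}(\omega)=\frac{\Delta T}{\pi}\int_0^\omega\frac{2\gamma^2\omega'^2}{|\det Y(\omega')|^2}\,d\omega' . \tag{1}$$
Here $Y(\omega)$ is tridiagonal, with off-diagonal entries $-1$ and diagonal entries $2-m_j\omega^2-i\gamma\omega(\delta_{j1}+\delta_{jN})$.

**Theorem.** *Let $m_\alpha\ne m_\beta$ and $\gamma>0$. As $N=F_n\to\infty$,*
$$J=(1+o(1))\,\frac{\gamma\,\Delta T\sqrt{\bar m}}{3\pi}\,\omega_*^3,\qquad \omega_*^2=\frac{\ln\ln N}{\Delta m\,\ln N}. \tag{2}$$
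*Moreover, $J_{\rm c}(t\omega_*)/J\to\min(t^3,1)$ for every $t>0$.*

Below, $c$ and $C$ without subscripts denote positive constants, and $\asymp$ means equality up to such constants.

We write $z$ for the squared frequency in the closed upper half-plane, and $E$ when it is real. The transfer matrix $M_n$ sends $(u_1,u_0)$ to $(u_{N+1},u_N)$ for solutions of $u_{j+1}+u_{j-1}=(2-m_jz)u_j$. It obeys $M_{n+1}=M_{n-1}M_n$. With $\delta=\Delta m\,z/2$, the half-traces $\chi_n=\frac12{\rm tr}\,M_n$ and $\chi_{-1}=1$ satisfy [7]
$$\chi_{n+1}=2\chi_n\chi_{n-1}-\chi_{n-2},\qquad(\chi_{n+1}-\chi_n\chi_{n-1})^2=(\chi_n^2-1)(\chi_{n-1}^2-1)+\delta^2. \tag{3}$$

By Floquet theory $\chi_n=\cos\theta_n$, where $\theta_n$ is analytic for ${\rm Im}\,z>0$ and continuous up to the real axis, ${\rm Im}\,\theta_n\ge0$, and $\theta_n(0)=0$. On the real axis, $\rho_n={\rm Re}\,\theta_n$ is nondecreasing and is the rotation number of $M_n$. If $|\chi_n|\ge1$, then $\rho_n\in\pi\mathbb Z$. Otherwise $M_n$ is elliptic and is conjugate, preserving orientation, to the rotation by $\rho_n$. If $M_n$ and $M_{n-1}$ are both elliptic, with fixed points at hyperbolic distance $d$, then
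$$\chi_{n+1}=\cos\rho_n\cos\rho_{n-1}-\sin\rho_n\sin\rho_{n-1}\cosh d. \tag{4}$$

Following Sütő [8], say that $E$ *escapes at $l$* if $|\chi_{l-1}|,|\chi_l|\ge1$. At the first such $l\ge1$ we have $|\chi_{l-2}|\le1$. Induction with (3) then shows, for all $n\ge l$, that $\chi_{n+1}$ has the sign of $\chi_n\chi_{n-1}$ and
$$|\chi_{n+1}|=|\chi_n\chi_{n-1}|+\sqrt{(\chi_n^2-1)(\chi_{n-1}^2-1)+\delta^2}. \tag{5}$$

**Lemma 1.** *The wave number $k(z)=\lim\theta_n/F_n$ exists, and $|\theta_n-F_nk|\le C|z|^{1/2}$ for all $n$ and $z$.*

*Proof.* For real $E$ we have $|\chi_{n+1}-\cos(\theta_n+\theta_{n-1})|\le|\delta|$. This follows from (3) and (4) if both matrices are elliptic, from (3) if exactly one is, and from (5) if neither is. Hence one of
$$e_n=\theta_{n+1}-\theta_n-\theta_{n-1},\qquad e_n'=\theta_{n+1}+\theta_n+\theta_{n-1}$$
lies within $\epsilon=C|E|^{1/2}$ of $2\pi\mathbb Z$. In either case $|{\rm Im}\,e_n|\le\epsilon$.

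Let $E>0$ be small and follow ${\rm Re}\,e_n$ on $[0,E]$, starting from zero. While $\epsilon<|{\rm Re}\,e_n|<2\pi-\epsilon$, the function ${\rm Re}\,e_n'$ stays within $\epsilon$ of one multiple of $2\pi$. Since each $\rho_j$ is nondecreasing, the increase of ${\rm Re}\,e_n'$ bounds the variation of ${\rm Re}\,e_n$. Thus $|{\rm Re}\,e_n|\le3\epsilon$. For larger $E$ we use that rotation numbers are additive up to a bounded error, and for $E\le0$ they vanish.

Each $e_n$ is bounded in the half-plane, so the Poisson formula gives $|e_n(z)|\le C|z|^{1/2}$. The lemma follows from
$$\theta_n=F_{n-1}\theta_1+F_{n-2}\theta_0+\sum_{j=1}^{n-1}F_{n-1-j}e_j,\qquad F_{n-j}=\tau^{-j}F_n+O(\tau^{j-n}).\qquad\square$$

The sums $\sum_{j\le L}(m_j-\bar m)$ are bounded, because the Fibonacci word is balanced. Hence $\chi_l=1-\frac12F_l^2\bar mz+O(F_l|z|+F_l^4|z|^2)$ when $F_l^2|z|\le1$. Choosing $F_l\asymp|z|^{-1/4}$ in Lemma 1 gives
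$$k(z)=\sqrt{\bar mz}+O(|z|^{3/4}),\qquad z\to0. \tag{6}$$

The function ${\rm Im}\,k$ is the Lyapunov exponent. Up to an additive constant it is the logarithmic potential of the density of states, so it increases with ${\rm Im}\,z$. It vanishes on a compact real set $\Sigma$. By the standard theory of such potentials [15], $\zeta=x+iy=k(z)$ maps the upper half-plane conformally onto a *comb* $\Omega$. This is the half-strip $0<x<\pi$, $y>0$, with one vertical slit rising from the base for each gap of $\Sigma$.

In a gap at small $E$, the numbers $\rho_n/\pi$ are eventually integers obeying the Fibonacci recursion, since $e_n$ is small. The slit therefore stands at $k_q=\pi\{q/\tau\}$ for some integer $q\ne0$. Denote its height by $h_q$.

We use three standard properties of these points:

- $|k_q-k_{q'}|\ge c/|q-q'|$.
- Every interval of length $Y$ contains a $k_q$ with $|q|\le C/Y$.
- The sum of $P(k_q)$ over $F_j$ consecutive $q$ differs from $F_j\bar P$ by at most the variation ${\rm Var}\,P$, where $\bar P=\pi^{-1}\int_0^\pi P$. This is the Denjoy–Koksma inequality [16].

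Cutting a sum into blocks of Fibonacci length $\asymp\epsilon|q|$, we get for $P\ge0$, $1/Q\le\epsilon\le1$ and either sign
$$\sum_{Q<\pm q\le Q'}\frac{P(k_q)}{|q|}=\bar P\ln\frac{Q'}Q+O\Big(\epsilon\bar P\ln\frac{2Q'}Q+\frac{{\rm Var}\,P}{\epsilon Q}\Big). \tag{7}$$

We also use the following *descent estimate*. Suppose that, in the region considered, every interval of length $Y$ carries a slit of height at least $\sigma Y$, where $\sigma<1$. A Brownian path started at height $Y$ then hits a slit before reaching height $\sigma Y/2$ with probability at least $c\sigma$. This is the harmonic measure of one vertical segment in the half-plane $y>\sigma Y/2$.

**Lemma 2.** *For each $E_0>0$ there are $c,C>0$ such that $|\{E\ge E_0:{\rm Im}\,k(E)\le y\}|\le Cy^c$ for $y\le1$.*

*Proof.* Take a short interval of length $Y$ on the base, bounded away from $0$. Choose $l$ so that $F_lY$ is a large constant. By Lemma 1, both $\rho_{l-1}$ and $\rho_l$ meet $\pi\mathbb Z$ on the corresponding interval of $E$. We claim that some $E$ in it escapes by generation $l+C$.

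If none escapes at $l$, there is an open subinterval $I_l$ on which both matrices are elliptic, with $\rho_{l-1}=\pi a_{l-1}$ at one end and $\rho_l=\pi a_l$ at the other. Extend the integers $a_j$ by the Fibonacci recursion and put $\phi_j=\rho_j-\pi a_j$. For $j=l$ the following holds:

> On $I_j$ the functions $\phi_{j-1},\phi_j$ have opposite signs and moduli in $(0,\pi)$, and they vanish at opposite ends.

Whenever this holds, $\phi_{j+1}$ lies between $0$ and $\phi_j+\phi_{j-1}$ on $I_j$. To see this, increase $d$ from zero in (4) and use continuity of the rotation number.

Consider the end where $\phi_j=0$. If $\phi_{j+1}=0$ there, that point escapes. Otherwise $\phi_{j+1}$ has the sign of $\phi_{j-1}$ there, whereas at the other end it vanishes or has the opposite sign. Cutting at its nearest zero gives $I_{j+1}\subset I_j$ with the displayed property, and $|\phi_{j-1}|\ge|\phi_j|+|\phi_{j+1}|$ on $I_{j+1}$.

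These inequalities force $|\phi_{j-1}|,|\phi_j|\le C\tau^{l-j}$. But (3) and (4) give $1>\cos\phi_j\cos\phi_{j-1}+\delta$ on $I_{j+1}$. Since $\delta$ is bounded below, the construction stops at some $j\le l+C$, which proves the claim.

By (5), at the escaping point ${\rm Im}\,\theta_j$ exceeds a constant one step later and is superadditive thereafter. So the interval carries a slit of height at least $cY$.

A Brownian path at height $\sqrt y$ moves a fixed horizontal distance before absorption with probability $O(\sqrt y)$. Iterating the descent estimate from height $\sqrt y$ to $y$ therefore bounds the harmonic measure of our set by $Cy^c$. On bounded sets, harmonic measure from $z=i$ is comparable to length. $\square$

To treat low frequencies we choose a special basis. The commutator $\mathcal C_n=M_nM_{n-1}M_n^{-1}M_{n-1}^{-1}$ satisfies $\mathcal C_{n+1}=\mathcal C_n^{-1}$. Direct calculation at $n=1$ gives its eigenvectors $(t_\pm,1)$, where
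$$t_\pm=\chi_0+\chi_1\pm\sqrt{1+\delta^2},\qquad t_+=3+O(z),\quad t_-=1+O(z).$$
In this basis $\mathcal C_n={\rm diag}(e^{2\eta_n},e^{-2\eta_n})$, with $\eta_{n+1}=-\eta_n$ and $\sinh\eta_n=\pm\delta$. The identity ${\rm tr}(\mathcal C_n^{-1}M_n)={\rm tr}\,M_n$ forces
$$M_n=\begin{pmatrix}e^{\eta_n}p_n&b_n\\c_n&e^{-\eta_n}p_n\end{pmatrix},\qquad p_n=\frac{\chi_n}{\cosh\eta_n},\qquad p_n^2-b_nc_n=1. \tag{8}$$
Multiplying out $M_{n+1}=M_{n-1}M_n$ gives
$$\begin{aligned}b_{n+1}&=e^{-\eta_n}(p_{n-1}b_n+p_nb_{n-1}),& e^{-\eta_n}p_{n+1}&=p_{n-1}p_n+b_{n-1}c_n,\\ c_{n+1}&=e^{\eta_n}(p_{n-1}c_n+p_nc_{n-1}),& c_{n-1}b_n-b_{n-1}c_n&=2p_{n+1}\sinh\eta_n.\end{aligned} \tag{9}$$

Let $g=u_1/u_0$ for the decaying solution of the half-infinite chain. Define the *impedance* as the ratio of its two components in the new basis, $w=(g-t_-)/(t_+-g)$. It is the limit of $w_n=-e^{-\eta_n}b_n/p_n$. From (9),
$$\frac{w_{n+1}}{w_n}=\frac{p_n^2-e^{\eta_n}p_np_{n-1}/p_{n+1}}{p_n^2-1}.$$
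Lemma 1 therefore gives, for small $z$ with $F_n\,{\rm Im}\,k$ large,
$$|p_n|\asymp e^{F_n{\rm Im}\,k},\qquad w=w_n\big(1+O(|p_n|^{-2})\big). \tag{10}$$
In particular, $w$ is real, finite and nonzero in each gap. Since ${\rm Im}\,t_\pm\le0\le{\rm Im}\,g$, the branch $\arg w=\pi+\arg(g-t_-)-\arg(g-t_+)$ is bounded. On each gap it is constantly $0$ or $\pi$.

Away from the real axis we have
$$w=\tfrac i2\sqrt{\bar mz}\,(1+o(1))\qquad\text{as }|z|^{3/2}/{\rm Im}\,z\to0. \tag{11}$$
To see this, compare with the decaying solution $u^0$ for the constant mass $\bar m$, taking $u_0=u_0^0=1$. Then $g-g^0=z\sum(m_j-\bar m)u_ju_j^0$. The identity $1-g=\|\nabla u\|^2-z\sum m_j|u_j|^2$ bounds $\|\nabla u\|^2+|z|\|u\|^2$ by $C|1-g||z|/{\rm Im}\,z$, and likewise for $u^0$. Summation by parts gives
$$|g-g^0|\le C\frac{|z|^{3/2}}{{\rm Im}\,z}\,|1-g|^{1/2}|1-g^0|^{1/2}.$$
Since $g^0=1+i\sqrt{\bar mz}+O(z)$, (11) follows.

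From now on $\omega$ is a small reference frequency, and $\lambda=\omega^{-1/100}$.

**Lemma 3.** *If $k_q=\sqrt{\bar m}\,\omega$, then*
$$h_q=h\,(1+O(1/\lambda)),\qquad h=\frac{\Delta m\,\omega^2}{2\pi|q|}.$$
*On this gap $w$ has the sign $\varsigma\,{\rm sgn}\,q$, where $\varsigma=\pm1$ does not depend on $q$.*

*Proof.* Consider the interval of real $E$ on which $|{\rm Re}\,k-k_q|\le h$. By (6), $E=\omega^2(1+O(\omega^{1/2}))$ there. We have $F_jk_q=\pi a_j+\sigma_j$, where the integers $a_j$ obey the Fibonacci recursion and $\sigma_j=\pi q(-1)^j\tau^{-j-1}$. Replace $M_j$ by $(-1)^{a_j}M_j$, which preserves (9). By Lemma 1,
$$\phi_j:=\theta_j-\pi a_j=\sigma_j+F_j(k-k_q)+O(\omega). \tag{12}$$

Choose $l$ with $|\sigma_l|\asymp\lambda\omega$, so that $F_lh\asymp\omega/\lambda$. By (12), $M_l$ and $M_{l+1}$ are elliptic. Conjugate all the matrices by a positive diagonal matrix so that $b_l=-c_l$. The last identity in (9) gives $-b_{l+1}/c_{l+1}=1+O(\lambda^{-2})$. Hence $c_j$ and $-b_j$ equal $\sigma_j+O(\omega)$ for $j=l,l+1$.

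Decompose these initial values into growing and decaying solutions of the Fibonacci recursion:
$$b_j=\hat b\,F_lh\,\tau^{j-l}-\sigma_j(1+O(1/\lambda)),\qquad c_j=\hat c\,F_lh\,\tau^{j-l}+\sigma_j(1+O(1/\lambda)).$$
Here $\hat b,\hat c=O(\lambda)$. Since $\sqrt5\,|\sigma_l|F_lh=\delta(1+O(1/\lambda))$, the last identity in (9) becomes
$$\hat b+\hat c=-2\varsigma\,{\rm sgn}\,q+O\big((1+|\hat b|+|\hat c|)/\lambda\big). \tag{13}$$
The sign $\varsigma$ is independent of $l$, because $\sigma_l$ and $\eta_{l+1}$ both alternate.

Choose $l'$ with $\tau^{l'-l}\asymp\lambda^2$. For $l\le j\le l'+1$, induction gives $b_j,c_j=O(\lambda^2\omega)$ and $p_j=1+O(\lambda^4\omega^2)$. So $b_j$ and $c_j$ obey the Fibonacci recursion with errors $O(\lambda^6\omega^3)$. Consequently $b_j=F_jh(\hat b+O(\lambda^{-2}))$ for $j=l',l'+1$, and likewise for $c_j$.

We may thus redefine $\hat b=b_{l'}/(F_{l'}h)$ and $\hat c=c_{l'}/(F_{l'}h)$ without affecting (13). From (8) and (12),
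$$\sqrt{-\hat b\hat c}=\pm(k-k_q)/h+O(1/\lambda). \tag{14}$$
This gives $\hat b\hat c\ge-2$. Then (13) shows that $\hat b,\hat c$ are bounded and that $\hat b\hat c\le1+O(1/\lambda)$. By (14), $h_q\le h(1+O(1/\lambda))$.

At the two ends of our interval, (12) shows that $M_{l'}$ is elliptic, with small rotation angles of opposite signs. So $\hat c-\hat b$ vanishes somewhere between them. At that point (13) and (14) give ${\rm Im}\,k=h(1+O(1/\lambda))$. The point lies in a gap $q'$, and the upper bound just proved gives $|q'|\le2|q|$. Since $|k_{q'}-k_q|\le h$, separation forces $q'=q$.

At this point $b_{l'}$ and $b_{l'+1}$ have the sign $-\varsigma\,{\rm sgn}\,q$, and $p_j>0$ for all $j\ge l$ by (12). By (9), $b_j$ keeps this sign, which determines the sign of $w$. $\square$

The dependence $1/|q|$ agrees with perturbation theory [10]. What we need is the uniformity of Lemma 3 in $q$.

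Put $\bar k=\sqrt{\bar m}\,\omega$ and $\Delta=\omega/\lambda$, and let $\delta$ now denote the constant $\Delta m\,\omega^2/2$. We consider only slits within $10\Delta$ of $\bar k$. Their heights are $\delta(1+O(1/\lambda))/(\pi|q|)$. For $0\le s\le3/2$ define on the comb
$$W=\frac{2w}{i\bar k},\qquad f=W^s\,\frac{dz}{d\zeta}.$$
Because ${\rm Re}\,k'>0$, the argument of $dz/d\zeta$ is bounded. It equals $-\pi/2$ on the left side of a slit and $\pi/2$ on the right.

With $\xi_q=\zeta-k_q$, the function corresponding to $\ln f$ for a single slit is
$$\psi_q=s\varsigma\,{\rm sgn}(q)\,{\rm arsinh}\frac{h_q}{\xi_q}-\frac12\ln\Big(1+\frac{h_q^2}{\xi_q^2}\Big).$$
It is real on the base, and ${\rm Im}\,\psi_q=\arg f$ on both sides of slit $q$. It also satisfies
$$|{\rm Im}\,\psi_q|\le CT_q,\qquad T_q(\zeta)=\frac y{|\xi_q|}\min\Big(1,\frac{h_q}{|\xi_q|}\Big).$$

**Lemma 4.** *Let $|x-\bar k|\le5\Delta$ and $y\le\Delta/\lambda$, and let $q$ maximize $T_q(\zeta)$. Then*
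$$\arg f(\zeta)={\rm Im}\,\psi_q(\zeta)+O(\lambda^{-1/2}). \tag{15}$$

*Proof.* We first show that the $T_q$ with $|q|\le Q=\lambda^2/y$, apart from the largest, have sum $O(\omega)$. Group the labels into shells $D\le|\xi_q|<2D$, with $D=2^jy$. Labels in one shell differ by at least $c/D$. So all but the one of least modulus contribute $O\big(\delta(y/D)\ln(2+QD)\big)$, and these bounds sum to $O(\delta\ln\lambda)$.

The remaining label contributes at most $\omega y/D$, unless $h_q>\omega|\xi_q|$. If two labels with $|q|\le|q'|$ both have this property, then $|\xi_{q'}|\le C\omega/|q'|$ and $|\xi_q|\ge c/|q'|$. The distances of such slits thus grow geometrically with ratio at least $c/\omega$. All but the nearest contribute $O(\omega)$, as required.

For $|q|>Q$ we have
$${\rm Im}\,\psi_q=-\big(s\varsigma\,{\rm sgn}\,q+O(1/\lambda)\big)\frac{\delta}{\pi|q|}\,\frac y{|\xi_q|^2}.$$
Apply (7) with $\epsilon=1/\lambda$. The main terms for the two signs of $q$ cancel. Hence the sum over $Q<|q|\le Q'$ is $O\big(\delta\lambda^{-1}\ln(2Q'/Q)\big)$.

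Now fix the point $x_0+iy_0$ in question, and put $y_1=y_0\exp(-|\ln\delta|^3/\delta)$. Let $\Psi=\sum_{|q|\le1/y_1}{\rm Im}\,\psi_q$, and consider the box $|x-x_0|<\lambda y_0$, $y_1<y<\lambda y_0$. By the two estimates above, throughout the box $\Psi$ differs by $O(\lambda^{-1/2})$ from the term with the largest $T_q$.

Thus $\arg f-\Psi$ is bounded and harmonic on the part of $\Omega$ in the box, and it is $O(\lambda^{-1/2})$ on the slits. Seen from $x_0+iy_0$, the top and sides have harmonic measure $O(1/\lambda)$. By the descent estimate with $\sigma=c\delta$, the bottom has harmonic measure at most $\exp(-c\ln^2\delta)$. The maximum principle proves (15). $\square$

Equation (15) also holds for any $q$ such that all other $T_{q'}$ are $O(1/\lambda)$. Suppose this is so on a disc of radius $y/4$ centred at height $y$. The gradient estimate for harmonic functions then gives
$${\rm osc}\,(\ln f-\psi_q)=O(\lambda^{-1/2}) \tag{16}$$
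on each component of $\Omega$ in the concentric disc of half the radius. This remains true up to slit $q$. Indeed, the imaginary part vanishes there, so we can reflect in the variable $r=\sqrt{\xi_q^2+h_q^2}$, which opens the slit onto $[-h_q,h_q]$.

Call a *window* an interval $\mathcal J\ni\bar k$ of length between $\Delta/2$ and $2\Delta$ whose ends are points $k_q$ with $|q|\le C/\Delta$. Windows with varying $\omega$ tile the low-frequency part of the base. Let $\mathcal I$ be the interval of $E$ between the tips of the two end slits. By (6), $|\mathcal I|\asymp\omega\Delta$. Put
$$S_s(y)=\int_{\mathcal J}|f(x+iy)|\,dx.$$
This is the integral of $|W|^s|dz|$ along the level curve ${\rm Im}\,k=y$. Let $\mathcal I_s(y)$ be the part of $\mathcal I$ where $0<{\rm Im}\,k\le y$ if $s<1$, and the part where ${\rm Im}\,k\ge y$ if $s>1$.

**Lemma 5.** *Fix $s\in[0,3/2]$, $s\neq1$. As $\omega\to0$, uniformly in $0<y\le\omega^4$,*
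$$S_s(y)+\int_{\mathcal I_s(y)}|W|^s\,dE\ \asymp\ |\mathcal I|\,y^{(\beta(s)+o(1))\delta},\qquad\beta(s)=\frac{2s}\pi\cot\frac{\pi s}2. \tag{17}$$

*Proof.* We write $\simeq$ for equality up to a factor $1+O(\omega^c)$.

*One slit.* Let $A_q$ be the integral of $|W|^sdE$ over gap $q$, and let $\zeta_q=k_q+i/(\lambda^3|q|)$. In the cone $|x-k_q|\le y\le2\,{\rm Im}\,\zeta_q$, separation gives $T_{q'}=O(1/\lambda)$ for $q'\ne q$. Also $\psi_q(\zeta_q)=O(\delta\lambda^3)$. Chaining (16) down the cone, we find at height $t$ on the slit
$$\ln f-\psi_q=\ln f(\zeta_q)+O\big(\lambda^{-1/2}\ln({\rm Im}\,\zeta_q/t)\big).$$
Integration in $r$ yields
$$A_q\simeq|f(\zeta_q)|\int_{-h_q}^{h_q}\Big(\frac{h_q+r}{h_q-r}\Big)^{s/2}dr=2B_sh_q|f(\zeta_q)|,\qquad B_s=\frac{\pi s/2}{\sin(\pi s/2)}. \tag{18}$$
The part of the slit below height $t$ contributes $O((t/h_q)^{1/4})A_q$.

*One octave of labels.* Let $Q\ge Q_0=\lambda^{10}/\Delta$. Call a slit old if its label has modulus at most $Q/\lambda^4$. Old slits include the ends of $\mathcal J$, and they are at least $c\lambda^4/Q$ apart. Cut $\mathcal J$ at the old slits and subdivide it into intervals $I$ of length $\asymp\lambda^2/Q$.

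Let $q_I$ label the old slit nearest to $I$. On and near the rectangle $x\in I$, $1/(2\lambda^3Q)\le y\le\lambda^2/Q$, every other $T_q$ is $O(1/\lambda)$. Any two points of the rectangle are joined by a chain of $O(\ln\lambda)$ discs as in (16). Therefore $f\simeq C_Ie^{\psi_{q_I}}$ there, with a constant $C_I>0$.

Now restrict to $y\le1/Q$. At distance more than $\lambda/Q$ from the old slit we have $|\psi_{q_I}'|\le CQ/\lambda$. There $f$ is $\simeq$ a positive constant on each subrectangle of width $\asymp\sqrt\lambda/Q$. On these subintervals we apply (7) with $\epsilon=\lambda^{-1/4}$.

Near the old slit, $|e^{\psi_{q_I}}|\asymp\min(1,|\xi_{q_I}|/h_{q_I})^{1\pm s}$, with one sign on each side, apart from an integrable inverse square root at the tip. Since $1\pm s\ge-1/2$, the zone within $\lambda/Q$ of the slit contributes a fraction $O(\lambda^{-1/2})$ of $\int_I|f|\,dx$. The same bound holds for the sum of $|f(\zeta_q)|/|q|$ over $Q<|q|\le2Q$, because these $k_q$ are at least $c/Q$ from each other and from the old slit.

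Writing $U(y)={\rm Re}\int_{\mathcal J}f(x+iy)\,dx$, we conclude that for $1/(2Q)\le y\le1/Q$
$$U(y)\simeq S_s(y)\simeq S_s(1/Q),\qquad\sum_{Q<|q|\le2Q,\ k_q\in\mathcal J}A_q\simeq\frac{4\delta\ln2}{\pi^2}B_s\,S_s(1/Q). \tag{19}$$
In particular, $S_s$ is constant in the sense of $\simeq$ over any $O(|\ln\omega|)$ consecutive octaves.

At the points $\zeta_q$ with $|q|\le Q_0$, and at height $1/Q_0$, equations (6) and (11) with Cauchy's estimate give $|f|\asymp\omega$. Hence
$$S_s(\omega^4)\asymp|\mathcal I|,\qquad S_s(y)\ge c|\mathcal I|y^{1/20},\qquad\sum_{|q|\le Q_0,\ k_q\in\mathcal J}A_q\le C\delta\lambda|\mathcal I|. \tag{20}$$

*Contour integration.* For $y\le\omega^4$ both end slits are taller than $y$. On every gap ${\rm Re}\,W^s=|W|^s\cos(\pi s/2)$. This use of a known boundary argument is in the spirit of Stein and Weiss [17]. Cauchy's theorem gives, for $y'<y$,
$$U(y)-U(y')=\cos\frac{\pi s}2\int_{\mathcal I\cap\{y'<{\rm Im}\,k<y\}}|W|^s\,dE. \tag{21}$$

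Take $y'=\omega y$. A slit with $y'<h_q\le y$ contributes $A_q\big(1-O((y'/h_q)^{1/4})\big)$ to the integral. A taller slit contributes $O((y/h_q)^{1/4})A_q$. By (19) and (20), all these error terms sum to $O(\delta U(y))$. Summing (19) over the octaves in between, we get
$$U(\omega y)=U(y)\Big[1-\frac{4\delta}{\pi^2}B_s\cos\frac{\pi s}2\,\big(|\ln\omega|+O(1)\big)\Big].$$
Since $4\pi^{-2}B_s\cos(\pi s/2)=\beta(s)$, iteration gives the stated behaviour of $S_s$.

The integral in (17) is bounded by (21). For $s>1$ we must add the part with ${\rm Im}\,k>\omega^4$, which is $O(|\mathcal I|)$ by (19) and (20). $\square$

Note that $\beta(1)=0$ and $\beta'(1)=-1$. These two values fix the cutoff $\omega_*$.

*Proof of the theorem.* We first express the current through a positive measure. Let $u$ be the solution with $u_N=1$ and $u_{N+1}=i\gamma\sqrt z$. Then $\mathcal D=\det Y=u_0-i\gamma\sqrt z\,u_1$, and $G=(Y^{-1})_{11}=u_1/\mathcal D$. Define
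$$H=(1-2i\gamma\sqrt z)\,G+i\gamma\sqrt z,\qquad R=|u_1-\mathcal D|.$$
For $E>0$, the imaginary part of the resolvent identity is ${\rm Im}\,G=\gamma\sqrt E\,(|G|^2+|\mathcal D|^{-2})$. With (1) this gives
$$d\nu:={\rm Im}\,H\,dE=\gamma\sqrt E\,\frac{1+R^2}{|\mathcal D|^2}\,dE,\qquad J=\frac{\gamma\Delta T}\pi\int_0^\infty\frac{d\nu}{1+R^2}. \tag{22}$$
The function $H$ is analytic in the upper half-plane, continuous up to the real axis, real for $E<0$, and $O(|z|^{1/2})$ at infinity. So ${\rm Im}\,H$ is the Poisson integral of $\nu$.

Let $\tilde g=u_1/u_0$ for this solution, and $\tilde w=(\tilde g-t_-)/(t_+-\tilde g)$. In the basis of (8), the vector $(u_{N+1},u_N)$ is $(-\frac12,\frac32)+O(\sqrt z)$. Applying $M_n^{-1}$ gives
$$\tilde w=w_n\,\frac{w_n+a}{w_n+(1-p_n^{-2})a},\qquad a=-\tfrac13+O(\sqrt z). \tag{23}$$
Wherever $\tilde g$ is bounded,
$$H-1=(\tilde g-1)(1+O(\sqrt z))+O(z),\qquad\tilde g=\frac{t_-+t_+\tilde w}{1+\tilde w}. \tag{24}$$

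Put $E_*=\omega_*^2$. By (10), (11), (23) and (24), $(H(E_*z)-1)/\omega_*\to i\sqrt{\bar mz}$ for every $z$ with ${\rm Im}\,z>0$. Convergence of analytic functions with positive imaginary part implies vague convergence of their boundary measures. Hence
$$\nu([0,tE_*])/\omega_*^3\to\tfrac23\sqrt{\bar m}\,t^{3/2}\qquad(t>0). \tag{25}$$
It remains to show that the current above $E_*$ is negligible, and that $R$ is close to $1$ for $\nu$-most $E$ below $E_*$.

*A covering estimate.* Fix a large $K$, and take a window with $\omega\ge c\omega_*$. For $E\in\mathcal I$, let $v_1\ge0$ be the least number with ${\rm Im}\,k(E+iv_1)\ge K/N$. Put
$$v=\max(v_1,{\rm dist}(E,\Sigma)),\qquad z_E=E+iv.$$
By (6), $v=O(\omega^{5/2})$, which is much smaller than $|\mathcal I|$.

We claim that $c\le\arg w(z_E)\le\pi-c$, with $c$ independent of $K$. Otherwise Lemma 4, for $s=0$ and $s=1$, would put $k(z_E)$ at a distance from some slit much smaller than $y={\rm Im}\,k(z_E)$. No other slit comes within $y/2$, since slits taller than $y/2$ are at least $cy/\delta$ apart. One gap would then have harmonic measure close to $1$ from $z_E$. But $\Sigma$ has a point within $v$ of $E$, so every gap has harmonic measure at most $3/4$. This proves the claim.

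For $K$ large, (10), (23), (24) and the Poisson formula now give
$$\nu([E-5v,E+5v])\le Cv\,{\rm Im}\,H(z_E)\le Cv\big(\omega^2+\min(1,|w(z_E)|)\big).$$

Since $\arg w$ is bounded, $|w|$ varies by a bounded factor on the disc $|z-z_E|\le v/2$. If $v=v_1$, then $v|W(z_E)|^s$ is at most $C\int|W|^s|dz|$ over the part of the curve ${\rm Im}\,k=K/N$ in this disc.

If $v>v_1$, reflect across the gap and use Harnack's inequality. Both $|w|$ and ${\rm Im}\,k$ then vary by bounded factors on the segment $[E,z_E]$ and on $[E-v/2,E+v/2]$. So $v|W(z_E)|^s$ is at most $C\int|W|^sdE$ over the latter interval, on which ${\rm Im}\,k\ge c/N$.

For any measurable $\mathcal A\subset\mathcal I$, Vitali's covering lemma selects points $E_j\in\mathcal A$ whose intervals $[E_j-v_j,E_j+v_j]$ are disjoint and whose fivefold enlargements cover $\mathcal A$. Here $v_j$ denotes the value of $v$ at $E_j$. Thus
$$\nu(\mathcal A)\le C\sum_jv_j\big(\omega^2+\min(1,|w(z_{E_j})|)\big). \tag{26}$$
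Lemma 5, applied to this window and its neighbours, gives
$$\sum_jv_j|w(z_{E_j})|^s\le C\omega^s|\mathcal I|\,N^{-(\beta(s)+o(1))\delta}. \tag{27}$$
This holds for any $\mathcal A$ if $s>1$, and for $\mathcal A\subset\{{\rm Im}\,k\le n^2/N\}$ if $s<1$. Here $o(1)$ tends to zero as $\omega\to0$ and $N\to\infty$. Note that
$$N^\delta=(\ln N)^{\omega^2/(2E_*)},\qquad1/\omega_*=(\ln N)^{1/2+o(1)}. \tag{28}$$

*Above the cutoff.* Fix a small $\vartheta>0$, and let $E\ge(1+\vartheta)E_*$. In terms of the entries $M_{ij}$ of $M_n$ in the original basis,
$$|\mathcal D|^2=M_{11}^2+\gamma^4E^2M_{22}^2+\gamma^2E\,(M_{12}^2+M_{21}^2+2).$$
So $|\mathcal D|\ge cE_*|\chi_n|$. Where ${\rm Im}\,k>n^2/N$, Lemma 1 gives $|\chi_n|\ge ce^{n^2}$ for bounded $E$, while $|\chi_n|\ge(cE)^N$ for large $E$. This region contributes $o(\omega_*^3)$ to $J$. Since also $|\mathcal D|^2\ge2\gamma^2E$, Lemma 2 shows that the rest of $\{E\ge E_0\}$ contributes $O(N^{-c})$, for any fixed $E_0>0$.

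On what remains, use (26) with $\min(1,|w|)\le|w|^s$, and use (27) at the exponents $0$ and $s<1$. Since $\beta'(1)=-1$, we can choose $s$ close to $1$, and then $E_0$ small, so that $\beta(s)+o(1)\ge(1-s)/(1+\vartheta/4)$. Summing over windows bounds the contribution by
$$C\int_{(1+\vartheta/2)E_*}^\infty\Big[E\,(\ln N)^{-cE/E_*}+E^{s/2}(\ln N)^{-\frac{(1-s)E}{2(1+\vartheta/4)E_*}}\Big]dE.$$
By (28) this is $o(\omega_*^3)$.

*Below the cutoff.* Let $\vartheta E_*\le E\le(1-\vartheta)E_*$, and fix a small $\epsilon>0$. Call $E$ good if $\omega^2\le|w(z_E)|\le\epsilon$. By (26) and (27) with $s>1$, the other points of a window have $\nu$-measure at most
$$C\omega|\mathcal I|\Big[\omega+(\omega/\epsilon)^{s-1}N^{(|\beta(s)|+o(1))\delta}\Big].$$
For $s$ close to $1$, (28) shows that the bracket tends to zero. These points therefore have total $\nu$-measure $o(\omega_*^3)$.

For a good $E$, consider $\mathcal N(z)=(1,-1)M_n(1,1)^{\rm T}$ in the original basis. Up to a constant factor this is the characteristic polynomial of the chain with free ends. Its zeros are real, so $|\mathcal N(E)|\le|\mathcal N(E+iv_1)|$. In the basis of (8),
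$$\mathcal N=(2+O(z))\,b_n+O(|z||p_n|+|z|^2|c_n|). \tag{29}$$
At $E+iv_1$, equation (10) gives $|b_n|\asymp|wp_n|$ and $|c_n|\asymp|p_n/w|$, with $|w|\asymp|w(z_E)|$. There either $|p_n|\le Ce^K$ or $v_1=0$. Hence $|\mathcal N(E)|\le C\epsilon(1+|p_n(E)|)$.

Using (29) again, now at $E$, we get $|b_n|\le C\epsilon(1+|p_n|)+C\omega^4|c_n|$. Together with $p_n^2=1+b_nc_n$, this gives for large $N$
$$|p_n|\le1+C\epsilon|c_n|,\qquad|b_n|\le C\epsilon(1+\epsilon|c_n|).$$
Applying $M_n^{-1}$ to $(-\frac12,\frac32)+O(\omega)$, we also find
$$\mathcal D=\tfrac12c_n+O(|p_n|+|b_n|+\omega|c_n|),\qquad R=|p_n|+O(|b_n|+\omega|p_n|+\omega|c_n|).$$

If $|c_n|>\epsilon^{-1/2}$, then $|\mathcal D|\ge|c_n|/3$ and $1+R^2\le C\epsilon c_n^2$. By (22), such points have total $\nu$-measure at most $C\epsilon\,\omega_*^3$. If instead $|c_n|\le\epsilon^{-1/2}$, then $b_n=O(\epsilon)$ and $p_n^2=1+O(\sqrt\epsilon)$, so $R=1+O(\sqrt\epsilon)$.

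By (25), the omitted ranges $E<\vartheta E_*$ and $|E-E_*|<\vartheta E_*$ have $\nu$-measure $O(\vartheta\omega_*^3)$. Let $N\to\infty$, then $\epsilon\to0$, then $\vartheta\to0$. Equations (22) and (25) give, for $0<t\le\infty$,
$$\frac{J_{\rm c}(t\omega_*)}{\omega_*^3}\to\frac{\gamma\Delta T}\pi\cdot\frac12\cdot\frac23\sqrt{\bar m}\,\min(t^3,1).\qquad\square$$

The proof shows why the bandwidth does not determine the current. At $s=0$, Lemma 5 has $\beta(0)=4/\pi^2$, the coefficient expected from perturbation theory [10]. With Lemma 2, it shows that the set of $E$ whose decay length exceeds $N$ has measure $\asymp1/\ln N$. This is the law on which the interpretation in [14] rests.

The baths, however, weight each frequency by the impedance. The corresponding moment is $s=1$, and it does not decay, since $\beta(1)=0$. Under this weight $|w|$ is typically about $\omega N^{\Delta m\,\omega^2/2}$. Transmission is lost only when this reaches order one, which happens at $\omega_*$.

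The leading term of (2), viewed as a power of $1/\ln N$, has local exponent $\frac32(1-1/\ln\ln N)$. This runs from about $0.8$ to about $1.0$ for $10^4\le N\le10^9$. That may account for the exponent near one found in [14], although we have not estimated the finite-size corrections.

In summary, the heat current through the Fibonacci chain of generation $n$ with fixed ends is asymptotic to an explicit multiple of $(\ln n/n)^{3/2}$. In particular $J\ln N\to0$, so the law $J\sim(\ln N)^{-1}$ does not persist at large sizes. To leading order the chain conducts like a uniform chain of mass $\bar m$ with a sharp frequency cutoff at $\omega_*$. Free ends, lengths other than Fibonacci numbers, and the local temperature distribution are not covered by this analysis.
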